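\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\a{\alpha}
\def\d{\delta}
\def\f{\frac}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta_\alpha}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
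\title[Neutral curves of the Prandtl--Hartmann layer]{Neutral curves and the magnetic stabilization threshold for Tollmien--Schlichting waves in the Prandtl--Hartmann regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional MHD system with viscosity $\vep\ll1$, linearized around the Prandtl--Hartmann layer. Liu, Yang and Zhang constructed growing modes for wave numbers $\a$ between $\vep^{1/8}$ and $\vep^{3/28}$. We find all growing modes. The unstable wave numbers form a single interval, with end points asymptotic to $A_c\vep^{1/8}$ and $(2\pi^2)^{-1/6}\vep^{1/12}$, and each of them carries exactly one unstable eigenvalue. We then let the tangential far field $h_\infty$ grow, up to a small multiple of $\vep^{-1/4}$. The upper end point begins to move when $|h_\infty|\sim\vep^{-3/16}$, and the instability disappears at a sharp threshold $|h_\infty|=(\mu_c+o(1))\vep^{-7/32}$. The constants $A_c$ and $\mu_c$ are given in terms of the Airy function.
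\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A boundary layer that is stable for the inviscid equations can be destabilized by a small viscosity. The growing modes are the Tollmien--Schlichting waves, and the classical theory \cite{DR,Lin} predicts that their wave numbers fill the gap between two neutral curves. For a conducting fluid one wants to know where these curves lie, and how strong a magnetic field is needed to close the gap. We address both questions for the incompressible MHD system in the Prandtl--Hartmann regime \cite{GP,LYZ},
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\pa_t\vec U+\vec U\cdot\nabla\vec U+\nabla p-\vep\triangle\vec U=\sqrt\vep\,\vec H\cdot\nabla\vec H,\\
&\pa_t\vec H-\operatorname{curl}(\vec U\times\vec H)+\sqrt\vep\operatorname{curl}\operatorname{curl}\vec H=0,\\
&\operatorname{div}\vec U=\operatorname{div}\vec H=0,\qquad y>0.
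\end{aligned}\right.
\end{equation}
With $Y=y/\sqrt\vep$, the Hartmann layer
\begin{equation}\label{ha}
\vec U_s=(U_s,0)=(1-e^{-Y},0),\qquad \vec H_s=(H_s,1)=(h_\infty-e^{-Y},1)
\end{equation}
is a steady solution for every $h_\infty\in\R$. The perturbations satisfy the no-slip and the perfectly conducting conditions at $y=0$.

For the Navier--Stokes equations, Tollmien--Schlichting waves were first constructed rigorously by Grenier, Guo and Nguyen \cite{GGN}. Chen, Wu and Zhang \cite{CWZ} followed an eigenvalue across both neutral curves and so proved that neutral modes exist. The dispersion relation and the constants in the two branches are discussed by Bian, Dai and Grenier \cite{BDG}. In a channel, Almog and Helffer \cite{AH} proved stability of symmetric flows away from the unstable band, and Li, Wang and Zhang \cite{LWZ} recently proved uniqueness of the two neutral branches of Poiseuille flow in the Tollmien--Schlichting region.

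For MHD, the effect of a transverse or a parallel field has long been studied by formal and numerical methods; see \cite{LA,Lock,St}. The closest rigorous result is due to Liu, Yang and Zhang \cite[Theorem 1.1]{LYZ}. For fixed $h_\infty$ they constructed a growing mode of \eqref{ha} when the rescaled wave number is $\a=A\vep^{1/8}$ with $A$ large, or $\a=M\vep^\beta$ with $3/28<\beta<1/8$. They also remarked that a higher order expansion would reach every $\beta>1/12$. Their theorem does not locate the neutral curves or exclude other growing modes, and the magnetic field does not enter their dispersion relation at leading order.

We recall the Orr--Sommerfeld system of \cite{LYZ}. A normal mode
$e^{i\a(x-ct)/\sqrt\vep}(\Phi',-i\a\Phi,\Psi',-i\a\Psi)(Y)$, $\a>0$, of the linearized equations satisfies, with $\D=\pa_Y^2-\a^2$,
\begin{equation}\label{os}
\left\{\begin{aligned}
&i\a\big[(U_s-c)\D\Phi-U_s''\Phi\big]-\sqrt\vep\D^2\Phi=i\a\sqrt\vep\,(H_s\D\Psi-H_s''\Psi)+\sqrt\vep\D\Psi',\\
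&i\a(U_s-c)\Psi-\D\Psi=i\a H_s\Phi+\Phi',\\
&\Phi(0)=\Phi'(0)=\Psi(0)=0.
\end{aligned}\right.
\end{equation}
We call $c$ an \emph{eigenvalue} if \eqref{os} has a nonzero solution in $H^4(\R_+)^2$, and we call it \emph{unstable} if $\im c>0$. The constants in our results come from the functions
\begin{equation}\label{T}
F(z)=Ai(-e^{i\pi/6}z),\qquad F_1(z)=\int_{-\infty}^zF,\qquad T(z)=\f{iF'(z)}{F_1(z)}.
\end{equation}
Here $1-T(z)/z$ is the Tietjens function. We prove in Lemma \ref{lemT} that $\im T$ has exactly one real zero $z_c$ and that $\re T>0$ on $[z_c,\infty)$. Define positive numbers $A_c,\mu_c$ by
\[
A_c=T(z_c)^{3/4},\qquad \mu_c^2=\max_{z\ge z_c}\f{\sqrt2\,|\im T(z)|}{(\re T(z)+|\im T(z)|)^{5/8}}.
\]
Numerically $z_c\approx2.297$, $A_c\approx1.00$ and $\mu_c\approx0.84$; these values are not used in the proofs.

Our first theorem covers every wave number, and every fixed $h_\infty$ once $\vep$ is small.

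\begin{theorem}\label{thm1}
There are $\vep_0,\mu_0,C>0$ such that, if $0<\vep<\vep_0$ and $|h_\infty|\le\mu_0\vep^{-7/32}$, then there are $0<\a_-<\a_+$ with the following properties.
\begin{enumerate}
\item If $\a\in(0,\infty)\setminus[\a_-,\a_+]$, there is no eigenvalue with $\im c\ge0$.
\item If $\a\in[\a_-,\a_+]$, there is exactly one eigenvalue $c(\a)$ with $\im c\ge0$. It is analytic in $\a$ and its eigenspace has dimension one. Moreover,
\[
0<\a\im c(\a)\le C\vep^{1/4}\ \text{ on }(\a_-,\a_+),\qquad \im c(\a_\pm)=0,\qquad \mp\im c'(\a_\pm)>0.
\]
\item As $\vep\to0$ and $\vep^{7/32}h_\infty\to0$,
\begin{equation}\label{branches}
\a_-=(A_c+o(1))\vep^{1/8},\qquad \sqrt2\pi\a_+^3+\vep^{1/2}h_\infty^2\a_+^{3/2}=(1+o(1))\vep^{1/4}.
\end{equation}
If in addition $\a\le\a_+$ and $\a\vep^{-1/8}\to\infty$, then
\begin{equation}\label{rate}
\sqrt2\,\a\im c(\a)=\vep^{1/4}-\sqrt2\pi\a^3-\vep^{1/2}h_\infty^2\a^{3/2}+o(\vep^{1/4}).
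\end{equation}
\end{enumerate}
\end{theorem}

The second theorem shows that the exponent $7/32$ is optimal and gives the exact threshold.

\begin{theorem}\label{thm2}
There are $\vep_0,b_0>0$ and, for $0<\vep<\vep_0$, numbers
\[
h_\pm(\vep)=(\pm\mu_c+o(1))\,\vep^{-7/32}
\]
with the following property. If $|h_\infty|\le b_0\vep^{-1/4}$, then \eqref{os} has an unstable eigenvalue for some $\a>0$ if and only if $h_-(\vep)<h_\infty<h_+(\vep)$.
\end{theorem}

\begin{remark}
If $|h_\infty|\ll\vep^{-3/16}$, then $\a_+\approx(2\pi^2)^{-1/6}\vep^{1/12}$, which is the hydrodynamic value \cite{BDG,DR}. If $\vep^{-3/16}\ll|h_\infty|\ll\vep^{-7/32}$, then $\a_+\approx\vep^{-1/6}|h_\infty|^{-4/3}$. In this range the upper branch is set by Ohmic damping instead of the critical layer. The tangential Alfv\'en speed is $\vep^{1/4}|h_\infty|$, so an Alfv\'en speed of order $\vep^{1/32}$ already removes all growing modes.
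\end{remark}

\begin{remark}
For $x\in\mathbb T$ the frequency $n=\a/\sqrt\vep$ is an integer. For fixed $h_\infty$, Theorem \ref{thm1} shows that every growing mode has $n\gtrsim\vep^{-3/8}$ and growth rate $n\im c\lesssim n^{2/3}$. Hence no normal mode requires more than the Gevrey regularity $3/2$ found in \cite{LYZ}.
\end{remark}

\begin{remark}
The results concern normal modes, and the proofs use the exact form of \eqref{ha}. We do not treat $|h_\infty|>b_0\vep^{-1/4}$, where the Alfv\'en speed is no longer small compared with the flow speed. For $\mu_0<\vep^{7/32}|h_\infty|<\mu_c$ we do not claim that the unstable wave numbers form one interval.
\end{remark}

We shall work with the quantities
\begin{gather*}
\nu=\vep^{1/2},\quad g=\vep^{1/4},\quad b=gh_\infty,\quad \d=(\nu/\a)^{1/3},\quad w=e^{-Y},\quad \CB=b-\f{ig}\a\pa_Y,\\
\phi=\Phi,\quad\psi=g\Psi,\quad\omega=\D\phi,\quad J=\D\psi.
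\end{gather*}
Note that $g=\a^{1/2}\d^{3/2}$. System \eqref{os} becomes
\begin{align}
(1-c)\omega-w(\omega-\phi)+i\d^3\D\omega&=\CB J-gw(J-\psi),\label{V}\\
(1-c)\psi-w\psi+\tfrac i\a J&=\CB\phi-gw\phi,\label{M}
\end{align}
with $\phi(0)=\phi'(0)=\psi(0)=0$. By \eqref{M}, also $J(0)=0$.

\medskip
{\bf Strategy of the proof.}
\begin{itemize}
\item We first show that $\im c\ge0$ forces $\a$, $\d$ and $c$ to be small. As in \cite{CLWZ,LYZ}, we split off an Airy boundary layer, which leaves a problem with a slip condition. Since $U_s''=U_s-1$, Arnold's energy--Casimir multiplier \cite{Ar} is simply $\omega-\phi$. It carries no weight, so the slow decay of the magnetic field does no harm and the main coupling terms cancel. A Rellich type identity then gives compactness, uniformly in $\a$ and $c$.
\item For small parameters we reduce \eqref{V}--\eqref{M} to a second order equation for one unknown, a variant of the good unknown of the Prandtl theory \cite{MW,XY}. We solve it on a complex ray that avoids the critical layer. Such deformations are classical; see \cite{Lin} and, recently, \cite{JW}. This gives a dispersion function that is holomorphic in $c$, $\a$ and $b$. To leading order its zeros satisfy
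\[
\d\,T(c/\d)=\a-b^2\sqrt{i\a}.
\]
The last term comes from a resistive layer of thickness $\a^{-1/2}$ and is responsible for the threshold.
\item The zeros are located by Rouch\'e's theorem, as in \cite{LYZ}. Holomorphy in $\a$ supplies the derivative bounds needed for uniqueness of the neutral points.
\end{itemize}

Section \ref{sec2} contains the localization and Section \ref{sec3} the dispersion relation. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}. The facts about $F$ and $T$ are collected in the Appendices.

\medskip
{\bf Notations.} We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and the inner product of $L^2(\R_+)$, and $\|\nabla f\|^2=\|f'\|^2+\a^2\|f\|^2$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ are absolute, and $\sigma$ is a small positive absolute constant that may change from line to line. Unless stated otherwise, powers and logarithms take their principal values.

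\section{Localization of unstable modes}\label{sec2}

The aim of this section is the following statement.

\begin{proposition}\label{loc}
Let $(\nu,b,\a,c)$ run through a sequence such that $\nu\to0$, $b\to0$, $\a>0$, and $c$ is an eigenvalue with $\im c\ge0$. Then $\a\to0$, $\d\to0$ and $c\to0$.
\end{proposition}

We fix such a sequence and write $c=c_r+ic_i$ and $\hat\a=\sqrt{1+\a^2}$. For $f\in H^2\cap H^1_0$ we have
\begin{equation}\label{ell}
\|\D f\|^2=\|f''\|^2+2\a^2\|f'\|^2+\a^4\|f\|^2,\qquad \|f'\|_{L^\infty}^2\le2\|f'\|\|f''\|\le\a^{-1}\|\D f\|^2.
\end{equation}

\subsection{Estimates on the magnetic field}
Set
\[
D_m^2=c_i(\|J\|^2+\|\nabla\psi\|^2)+\a^{-1}(\|J'\|^2+\hat\a^2\|J\|^2).
\]
This definition and \eqref{ell} give
\begin{equation}\label{Dm}
\|J\|_{H^1},\ \|\nabla J\|\le\a^{1/2}D_m,\qquad \tfrac g\a\|J\|_{H^1}\le\d^{3/2}D_m,\qquad \|J\|+\|\psi'\|_{L^\infty}+\|w^{1/2}\psi\|\lesssim D_m.
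\end{equation}

\begin{lemma}
We have
\begin{gather}
\tfrac16D_m^2\le\im\ip{\CB J}{\omega-\phi}+g|\ip{w(\omega-2\phi')}J|,\label{mag}\\
\Big|i\d^3(\omega'+\a\omega)(0)+2\a\int_0^\infty we^{-\a Y}\phi\Big|\lesssim(|b|+g)D_m.\label{press}
\end{gather}
\end{lemma}
\begin{proof}
Since $(\D-1)(wf)=w(\D f-2f')$, applying $\D-1$ to \eqref{M} gives
\[
(1-c)(J-\psi)-w(J-2\psi')+\tfrac i\a(\D-1)J=\CB(\omega-\phi)-gw(\omega-2\phi').
\]
We pair this with $J$ and take imaginary parts. As $J(0)=0$, we have $\ip{\CB f}J=\ip f{\CB J}$, and so
\[
D_m^2=2\im\ip{w\psi'}J+\im\ip{\CB J}{\omega-\phi}+g\im\ip{w(\omega-2\phi')}J.
\]
By \eqref{ell}, $2|\ip{w\psi'}J|\le(2/\a)^{1/2}\|J\|^2\le\f{\sqrt{2\a}}{1+\a^2}D_m^2\le\f56D_m^2$. This proves \eqref{mag}.

Next we integrate \eqref{V} against $e^{-\a Y}$. We use $\int e^{-\a Y}\D f=-(f'+\a f)(0)$ and $\int we^{-\a Y}(\omega-\phi)=2\a\int we^{-\a Y}\phi$. The quantity in \eqref{press} then equals $(b-ig)\psi'(0)+g\int we^{-\a Y}(J-\psi)$, and \eqref{Dm} applies.
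\end{proof}

\subsection{Very long and very short waves}

\begin{lemma}\label{rough}
Along the sequence, $\d\to0$, $\a\d\lesssim1$ and $|c|\lesssim1$.
\end{lemma}
\begin{proof}
Suppose that $\d$ is bounded below along a subsequence. Then $\a=\nu\d^{-3}\to0$. Put $N^2=\|\omega\|^2+\|\nabla\omega\|^2$. The no-slip condition and \eqref{ell} give $|\omega(0)|+\|w^{1/2}\phi\|+\|w^{1/2}\phi'\|\lesssim N$. Pair \eqref{V} with $\omega-\phi$, take imaginary parts, and add \eqref{mag}. The terms containing $\CB$ cancel, and by \eqref{press}
\[
\d^3N^2+\tfrac16D_m^2\le\d^3|\omega'(0)\omega(0)|+CgND_m\lesssim\a(1+\d^3)N^2+(|b|+g)ND_m.
\]
Hence eventually $N=D_m=0$, which is impossible for an eigenfunction. Thus $\d\to0$.

Now let $E=\|\nabla\phi\|^2+\|\nabla\psi\|^2$. Pairing \eqref{V} with $-\phi$ and \eqref{M} with $-J$ gives
\[
(1-c)E-i\d^3\|\omega\|^2-\tfrac i\a\|J\|^2=-2\re\ip{\CB\phi-gw\phi}J-\ip{w(\omega-\phi)}\phi-\ip{w\psi}J-g\ip{w\psi}\phi.
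\]
The imaginary part of the right side is $-\im(\ip{w\phi'}\phi+\ip{w\psi}{\psi'}+g\ip{w\psi}\phi)$. Since $\|w^{1/2}f\|\lesssim\hat\a^{-1}\|\nabla f\|$ on $H_0^1$, we get
\[
c_iE+\d^3\|\omega\|^2+\a^{-1}\|J\|^2\lesssim\hat\a^{-1}E.
\]
The left side is at least $(c_i+\nu\a)E$. Therefore $c_i\lesssim1$, $(\a\d)^3=\nu\a^2\lesssim1$ and $\|J\|^2\lesssim\a E$. After one integration by parts, the real part of the identity gives $|1-c_r|E\lesssim E+\f g\a\|\phi'\|\|J\|\lesssim E$.
\end{proof}

\subsection{The boundary corrector}
Let $z_0=c/\d+i\a^2\d^2$ and $\ka=\d^{-1}(1+|z_0|)^{1/2}$. By Lemma \ref{rough},
\begin{equation}\label{kap}
\max(\a,\d^{-1})\le\ka\lesssim\d^{-3/2},\qquad |c|\le\d^3\ka^2,\qquad g^2\ka\lesssim\a\d^{3/2}\to0.
\end{equation}
By \eqref{Rom} we can choose $a_0\in\mathbb C$ so that
\[
W(Y)=a_0\f{F(z_0-Y/\d)}{\d F_1(z_0)}
\]
satisfies $W(0)=\omega(0)$. This function solves $(Y-c)W+i\d^3\D W=0$. By \eqref{dec1},
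\[
|W|\lesssim|a_0|\ka e^{-\sigma\ka Y},\qquad \int_0^\infty W=a_0,\qquad\Big|\int_Y^\infty W\Big|\le|a_0|e^{-\sigma\ka Y}.
\]
Let $\phi_b\in H^1_0$ solve $\D\phi_b=W$, and put $a=|\phi_b'(0)|=|\int e^{-\a Y}W|$. An integration by parts gives $a\ge|a_0|(1-\f\a{\a+\sigma\ka})$, so $a\sim|a_0|$. The Dirichlet Green function of $\D$ is bounded by $Y'e^{-\a|Y-Y'|}$, and $\|\nabla\phi_b\|^2\le\|W\|_{L^1}\|\phi_b\|_{L^\infty}$. Hence
\begin{equation}\label{phib}
\|\phi_b\|_{L^\infty}+\a^{1/2}\|\phi_b\|\lesssim a\ka^{-1},\qquad\|\nabla\phi_b\|\lesssim a\ka^{-1/2}.
\end{equation}

Define $\varphi=\phi-\phi_b$, $\Omega=\D\varphi$ and $\theta=\Omega-\varphi$. All three vanish at $Y=0$, we have $|\varphi'(0)|=a$, and
\begin{equation}\label{Vr}
(1-c)\Omega-w\theta+i\d^3\D\Omega=\CB J+f,\qquad f=-gw(J-\psi)-w\phi_b-(U_s-Y)W.
\end{equation}
We measure the solution by
\[
X=\|w^{1/2}\theta\|,\qquad D^2=D_m^2+c_i(\|\Omega\|^2+\|\nabla\varphi\|^2)+\d^3(\|\nabla\Omega\|^2+\|\Omega\|^2),\qquad Z=\ka^{1/2}D.
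\]
We have $\varphi''-\hat\a^2\varphi=\theta$ and $\varphi'(0)=-\int e^{-\hat\a Y}\theta$. Since $\hat\a\ge1$, Young's inequality and the bounds above give
\begin{equation}\label{X}
\|w^{1/2}(\hat\a\varphi,\varphi',\Omega)\|\lesssim X,\qquad\hat\a a^2\le X^2,\qquad\|w^{-1/2}f\|\lesssim gD+a\ka^{-1}.
\end{equation}

\begin{lemma}\label{arn}
We have $Z^2\lesssim aX+o(1)X^2$.
\end{lemma}
\begin{proof}
Pairing \eqref{Vr} with $\theta$ gives $D^2-D_m^2=-\im\ip{\CB J+f}\theta$. We add \eqref{mag} and use $\omega-\phi=\theta+W-\phi_b$:
\[
\tfrac16D^2\le|\ip f\theta|+|\ip{\CB J}{W-\phi_b}|+g|\ip{w(\omega-2\phi')}J|.
\]
From $|J(Y)|\le Y^{1/2}\|J'\|$, \eqref{Dm}, \eqref{kap} and \eqref{phib} we obtain
\begin{gather*}
\int_0^\infty|JW|\lesssim(\a/\ka)^{1/2}aD,\qquad|\ip J{\phi_b}|\lesssim\ka^{-1}aD,\\
\tfrac g\a\big(|\ip{J'}W|+|\ip J{\phi_b'}|\big)\lesssim\d^{3/2}\ka^{1/2}aD\lesssim\ka^{-1/2}aD.
\end{gather*}
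Together with \eqref{X}, this gives $D^2\lesssim\ka^{-1}aX+gXD+(1+|b|\a^{1/2})\ka^{-1/2}aD$. Since $\hat\a a^2\le X^2$, it follows that $Z^2\lesssim aX+(g^2\ka+b^2)X^2$.
\end{proof}

If $X=0$, then $a=D=0$ and the eigenfunction vanishes. We may therefore normalize $X=1$. Then
\begin{equation}\label{norm}
a\le1,\qquad Z\lesssim1,\qquad D\lesssim\ka^{-1/2},\qquad\|w^{-1/2}f\|\lesssim\ka^{-1},\qquad\|\CB J+f\|\to0.
\end{equation}

\begin{lemma}\label{rel}
With this normalization, $|1-c|\|\Omega\|\lesssim1$, $\d^3\Omega'(0)\to0$, and $1\lesssim a^2+Z+o(1)$.
\end{lemma}
\begin{proof}
Pairing \eqref{Vr} with $\D\Omega$ gives
\[
D_1^2:=c_i\|\nabla\Omega\|^2+\d^3\|\D\Omega\|^2=\im\ip{w\theta+bJ}{\D\Omega}+\im\ip{f-\tfrac{ig}\a J'}{\D\Omega}.
\]
We integrate by parts in the first term on the right. Since $\int w(|\Omega'|^2+\a^2|\Omega|^2)$ is real, that term is at most $(\|w\Omega\|+\|\nabla(w\varphi)\|+\|\nabla J\|)\|\nabla\Omega\|\lesssim\d^{-3/2}D$. The second term is $O(\ka^{-1}\d^{-3/2}D_1)$. As $\ka\d\ge1$, we find $D_1^2\lesssim\ka$, so $DD_1\lesssim Z$. Thus $\d^3\|\D\Omega\|\lesssim1$, and \eqref{Vr} gives the first claim. The second follows from $\d^3|\Omega'(0)|\lesssim\d^{3/2}(DD_1)^{1/2}$.

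Now pair \eqref{Vr} with $\theta'$ and take real parts. Since $2\re\ip{w\theta}{\theta'}=X^2$ and $2\re\ip\Omega{\theta'}=|\varphi'(0)|^2$, we get
\begin{equation}\label{rellich}
\tfrac12=\tfrac12(1-c_r)a^2+c_i\im\ip\Omega{\theta'}-\d^3\im\ip{\D\Omega}{\theta'}-\re\ip f{\theta'}-\re\ip{\CB J}{\theta'}.
\end{equation}
We show that each of the last four terms is $O(Z)+o(1)$. First, $c_i|\ip\Omega{\theta'}|\le D(D_1+D)$. Next, $\d^3|\ip{\D\Omega}{\Omega'}|\le DD_1$ and
\[
\d^3\ip{\D\Omega}{\varphi'}=\d^3\ip\Omega{\Omega'}-\d^3\Omega'(0)\overline{\varphi'(0)}\to0.
\]
Also $|\ip f{\theta'}|\lesssim\ka^{-1}(\d^{-3/2}D+1)\le Z+\ka^{-1}$.

It remains to treat the Lorentz force. We have $\f g\a|\ip{J'}{\Omega'}|\le D^2$. Since $|c|+|1-c|\ge1$ and $\ip J{\Omega'}=-\ip{J'}\Omega$, the first claim and \eqref{kap} give
\[
|\ip J{\Omega'}|\le|c|\|J\|\|\Omega'\|+|1-c|\|\Omega\|\|J'\|\lesssim\d^{3/2}\ka^2D^2+\a^{1/2}D\lesssim Z.
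\]
Finally, $\re\ip{\CB J}{\varphi'}=\re\ip{(\CB\phi)'}J+o(1)$ by \eqref{phib}, and \eqref{M} gives
\[
(\CB\phi)'=(1-c)\psi'-(w\psi)'+\tfrac i\a J'+g(w\phi)'.
\]
Here $\re[(1-c)\ip{\psi'}J]=-\f12(1-c_r)|\psi'(0)|^2+c_i\im\ip{\psi'}J=O(D^2)$. The other three terms contribute $O(D^2+gD)$. Hence $\re\ip{\CB J}{\varphi'}\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{loc}}
By Lemmas \ref{arn} and \ref{rel}, $a$ is bounded away from zero. By \eqref{X}, $\a$ is then bounded. Consider a subsequence along which $\a\to\a_*$, $c\to c_*$, and $\varphi\to\varphi_*$ weakly in $H^2_{\rm loc}([0,\infty))$. With $\Omega_*=\Delta_{\a_*}\varphi_*$ and $\theta_*=\Omega_*-\varphi_*$, we obtain from \eqref{Vr}--\eqref{norm}
\[
(1-c_*)\Omega_*=w\theta_*,\qquad\varphi_*(0)=0,\qquad\varphi_*'(0)=-\int_0^\infty e^{-\hat\a_*Y}\theta_*\ne0.
\]
In particular $\theta_*\ne0$, so $c_*\neq1$.

Suppose $\a_*>0$. Then $\varphi_*\in H^2(\R_+)$ by Lemma \ref{rel} and \eqref{ell}. Pairing the limit equation with $\theta_*$ gives $(1-c_*)(\|\Omega_*\|^2+\|\nabla\varphi_*\|^2)=\|w^{1/2}\theta_*\|^2$, so $c_*$ is real. The equation also shows that
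\[
\xi:=\f{\varphi_*}{U_s-c_*}=-\f{\theta_*}{1-c_*}\in L^2.
\]
Thus $\varphi_*$ vanishes where $U_s=c_*$, and $\xi\in H^1$ by Hardy's inequality. The equation reads $((U_s-c_*)^2\xi')'=\a_*^2(U_s-c_*)^2\xi$. Pair it with $\xi$. The boundary term is $c_*\varphi_*'(0)\overline{\xi(0)}$, which vanishes because $c_*\xi(0)=-\varphi_*(0)$. Hence $\xi=0$, a contradiction.

Therefore $\a_*=0$. By the equation for $W$ and Lemma \ref{rel},
\[
i\d^3(\omega'+\a\omega)(0)=i\d^3\Omega'(0)+\int_0^\infty e^{-\a Y}(Y-c)W=c\,\phi_b'(0)+o(1).
\]
The left side tends to zero by \eqref{press}. So $|c|a\to0$, that is, $c_*=0$. \qed

\section{The dispersion relation}\label{sec3}

In this section $\nu>0$, but $\a$ and $b$ may be complex. Fix a small $\sigma_0>0$ as in Section \ref{airy}. We assume
\begin{equation}\label{dom}
|\arg\a|<\sigma_0,\quad z:=c/\d\in\CZ=\{\im z>-\sigma_0(1+|z|)\},\quad\eta:=|\a|+|b|+|c|+|\d|<\eta_0,
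\end{equation}
where $\eta_0$ is small. The symbol $o(\cdot)$ refers to $\eta\to0$ and is uniform. The letters $\ka$ and $W$ are now redefined. Set
\[
r=|c|+|\d|,\qquad\ka=(r/|\d|^3)^{1/2},\qquad L=|\log r|,\qquad\rho=\ka^{-1}+|\a|^2+|b|^2|\a|^{1/2}.
\]
Note that $|\d|^{3/2}=r^{1/2}\ka^{-1}$ and $\ka^{-1}\le|\d|\le r$.

\begin{proposition}\label{disp}
There is a function $\Gamma$, holomorphic in $(c,\a,b)$ on \eqref{dom}, with the following properties. For real $\a$ and $b$, its zeros are exactly the eigenvalues in \eqref{dom}, and each eigenspace has dimension one. Moreover,
\begin{equation}\label{G1}
\Gamma=\d T(z)-\a+b^2\sqrt{i\a}+o\big(|\d|+|\a|+|b|^2|\a|^{1/2}\big).
\end{equation}
If $|z|\ge1$ and $|c-\a|\le\sigma_0|\a|/4$, then
\begin{equation}\label{G2}
\Gamma=\d T(z)-\a+b^2\sqrt{i\a}+3\a^2+\a c\big(i\pi-\tfrac32-\log c\big)+o(\rho).
\end{equation}
\end{proposition}

We work on the ray $\CC=\{Y=e^{-i\pi/6}s:s\ge0\}$. Primes still denote $\pa_Y$, and integrals in $Y$ are taken along $\CC$. Choose $\la$ with $0.4\le\la|\a|^{-1/2}\le0.6$; it can be kept fixed when $\a$ varies slightly. Let $C_\la$ be the space of continuous functions on $\CC$ with $\|f\|_\la=\sup e^{\la s}|f|<\infty$. We also use the weaker norm
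\[
[f]=\sup_{s\ge0}\ \la\int_s^{s+1/\la}e^{\la s'}|f|\,ds'.
\]

\subsection{The Airy operator and the fast mode}
Let $\CA=U_s-c+i\d^3\D$ and $m(s)=r+\min(s,1)$.

\begin{lemma}\label{R}
For $f\in C_\la$, the problem $\CA v=f$, $v(0)=0$ has a unique solution $v=\CR f\in C_\la$, and
\[
\|mv\|_\la+|\d|^{3/2}\|m^{1/2}v'\|_\la\lesssim\|f\|_\la.
\]
\end{lemma}
\begin{proof}
On $\CC$ the equation reads $\d^3\pa_s^2v=e^{i\pi/6}[(U_s-c-i\d^3\a^2)v-f]$. Suppose the bound for $mv$ fails. Then there is a sequence with $\eta\to0$, $\|mv\|_\la=1$ and $\|f\|_\la\to0$. Choose $s_0$ with $e^{\la s_0}m(s_0)|v(s_0)|\ge\f12$, and put
\[
l=(|\d|^3/m(s_0))^{1/2},\qquad V(t)=e^{\la s_0}m(s_0)v(s_0+lt).
\]
Since $l\le r\le m$ and $m$ is $1$-Lipschitz, $|V(t)|\le(1+|t|)e^{\la l|t|}$. A subsequence converges locally uniformly to a nonzero function $V$ of at most linear growth. Its domain is $\R$, or a half-line at whose end point $V$ vanishes.

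If $m(s_0)/|\d|\to\infty$, the limit equation is $V''=qV$, where
\[
q=\lim e^{i\pi/6}\,\f{|\d|^3}{\d^3}\,\f{(U_s-c)|_{s=s_0}}{m(s_0)}.
\]
We claim that $q\notin(-\infty,0]$. If $s_0$ is bounded below, this holds because $\re U_s\ge1-|w|$. If $s_0\to0$, then $e^{i\pi/6}(U_s-c)=s_0(1+o(1))-e^{i\pi/6}c$. Here either $|c|=o(m(s_0))$, or $|z|\to\infty$ and $|\arg(-e^{i\pi/6}c)|\le5\pi/6+O(\sigma_0)$. The claim follows, and it forces $V=0$.

If $m(s_0)/|\d|$ is bounded, then $z\to z_*\in\overline\CZ$ along a subsequence. In the variable $\zeta=Y/\d$ the limit solves $V_{\zeta\zeta}=i(\zeta-z_*)V$ and vanishes at $\zeta=0$. By the growth bound it is a multiple of $F(z_*-\zeta)$. Since $F(z_*)\ne0$, again $V=0$.

This proves the bound for $mv$. The bound for $v'$ follows from the equation by interpolation on intervals of length $(|\d|^3/m)^{1/2}$. Finally, $\CA$ is a relatively compact perturbation of the invertible Dirichlet operator $1-c+i\d^3\D$, so existence follows from uniqueness.
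\end{proof}

Put $I(v)=\int_0^\infty e^{-(1+\a)Y}v\,dY$. The fast mode is the multiple $W$ of $F(z-Y/\d)$ with $I(W)=1$. The function $F(z-Y/\d)/(\d F_1(z))$ has integral $1$ and obeys \eqref{dec2}, so it differs from $W$ by a factor $1+O(\ka^{-1})$. Also $\CA W=(U_s-Y-i\d^3\a^2)W$ and $|\d T(z)|\lesssim r$. Hence
\begin{equation}\label{W}
|W|\lesssim\ka e^{-\sigma\ka s},\quad|W(0)|\sim\ka,\quad\|\CA W\|_\la\lesssim\ka^{-1},\quad-i\d^3W'(0)=\d T(z)+O(r\ka^{-1}).
\end{equation}
By Lemma \ref{R}, $|I(\CR f)|\lesssim L\|f\|_\la$. We define $\CR_0f=\CR f-I(\CR f)W$, so that $I(\CR_0f)=0$.

\subsection{Reduction to a second order equation}
We use the unknowns
\[
u=\phi'+\a\phi,\qquad v=u'+(1+\a)u,\qquad h=\psi'+\a\psi.
\]
Thus $\omega=u'-\a u$ and $J=h'-\a h$. Given $v\in C_\la$ and $h$, the boundary conditions determine
\[
u=\int_0^Ye^{-(1+\a)(Y-Y')}v\,dY',\qquad(\phi,\psi)=\int_0^Ye^{-\a(Y-Y')}(u,h)\,dY'.
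\]

\begin{lemma}\label{u}
If $v=W$, then
\[
u=e^{-(1+\a)Y}\big(1+O(\ka^{-1}+e^{-\sigma\ka s})\big),\qquad[u]\lesssim\la,\qquad\phi=1-w+O(\ka^{-1}+|\a|s).
\]
If $v=\CR_0f$ and $\|f\|_\la=1$, then $\|v\|_\la\lesssim L\ka$, $\|u\|_\la\lesssim L$, $[u]\lesssim1$ and $|\phi|\lesssim1+s$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{W} and $I(W)=1$. In the second case, $|v|\lesssim e^{-\la s}/m+L\ka e^{-\sigma\ka s}$, so $\int_0^1s|v|\,ds\lesssim1$. Since $I(v)=0$, for $s\le1$ we have
\[
e^{(1+\a)Y}u=\int_0^Ye^{-(1+\a)Y'}v\,dY'+O(1)=-\int_Y^\infty e^{-(1+\a)Y'}v\,dY'+O(1).
\]
Hence $|u|\lesssim1+|\log m|+Le^{-\sigma\ka s}$ for $s\le1$, and this bound has integral $O(1)$. For $s\ge1$ it follows that $|u|\lesssim e^{-\la s}$. These two estimates imply the claims.
\end{proof}

Applying $\pa_Y+\a$ to \eqref{M}, we see that \eqref{M} is equivalent to
\begin{equation}\label{H}
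h''-k^2h=-i\a\big[bu+w(h-\psi)-gw(u-\phi)\big]-gu',\qquad h'(0)=\a h(0),
\end{equation}
where $k=(\a^2+i\a(1-c))^{1/2}=(1+o(1))\sqrt{i\a}$.

To rewrite \eqref{V}, let $\CK f=\int_Y^\infty e^{\a(Y-Y')}f\,dY'$. Then
\[
w(\omega-\phi)=(\pa_Y-\a)\big[w(u+\phi)-2\a\CK(w\phi)\big],
\]
and the same identity holds for $(J,h,\psi)$. Therefore \eqref{V} reads $(\pa_Y-\a)\CM=0$, where
\begin{gather*}
\CM=(1-c)u-w(u+\phi)+i\d^3\D u-G_1-G_2,\\
G_1=-2\a\CK(w\phi),\qquad G_2=\CB h-gw(h+\psi)+2\a g\CK(w\psi).
\end{gather*}
A direct computation gives
\begin{equation}\label{red}
(\pa_Y+1+\a)\CM=\CA v-\CN v,\qquad\CN=\CN_1+\CN_2,\qquad\CN_jv=(\pa_Y+1+\a)G_j.
\end{equation}
The next lemma shows that $h$, and hence $G_2$, is a linear function of $v$.

\begin{lemma}\label{h}
Let $v\in C_\la$ and $\gamma=|b|+|\d|^{3/2}$. Then \eqref{H} has a unique solution $h\in C_\la$, and
\begin{gather}
\|\CN_2v\|_\la\lesssim\gamma^2[u]+|\d|^{3/2}\|u\|_\la+|\d|^3\|v\|_\la,\label{N2}\\
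G_2(0)=\f{i\a b^2}{k+\a}\int_0^\infty e^{-kY}u\,dY+O\big((\la|b|^2+|\d|^{3/2})[u]\big).\label{G20}
\end{gather}
\end{lemma}
\begin{proof}
The Green function of $\pa_Y^2-k^2$ with the Robin condition in \eqref{H} is
\[
\CG(Y,Y')=-\f1{2k}\Big(e^{-ke^{-i\pi/6}|s-s'|}+\f{k-\a}{k+\a}e^{-k(Y+Y')}\Big),
\]
and $\re(ke^{-i\pi/6})\ge\f32\la$. Integrating by parts with $u(0)=0$ in the second estimate, we get
\[
\|\CG f\|_\la+\la^{-1}\|(\CG f)'\|_\la\lesssim\la^{-2}[f],\qquad\|\CG u'\|_\la+\la^{-1}\|(\CG u')'-u\|_\la\lesssim\la^{-1}[u].
\]
Since $|\psi|\le s\|h\|_\la$ and $|\phi|\lesssim\la^{-1}[u]$, we have $[w(h-\psi)]\lesssim\la\|h\|_\la$ and $[w(u-\phi)]\lesssim[u]$. Recall that $g\sim\la|\d|^{3/2}$. A Neumann series therefore solves \eqref{H} uniquely, with
\[
\|h\|_\la+\la^{-1}\|h'+gu\|_\la\lesssim\gamma[u],\qquad\|h''\|_\la\lesssim\la^2\gamma\|u\|_\la+g\|u'\|_\la.
\]
Now \eqref{N2} follows from $\|\CN_2v\|_\la\lesssim\gamma(\|h\|_\la+\|h'\|_\la)+\la^{-1}|\d|^{3/2}(\|h'\|_\la+\|h''\|_\la)$. Since $\CG(0,Y')=-e^{-kY'}/(k+\a)$, we also have
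\[
h(0)=\f{i\a b}{k+\a}\int_0^\infty e^{-kY}u\,dY+O\big((\la\gamma+|\d|^{3/2})[u]\big).
\]
As $G_2(0)=(b-g-ig)h(0)+2\a g\CK(w\psi)(0)$, this proves \eqref{G20}.
\end{proof}

\subsection{Proof of Proposition \ref{disp}}
\emph{Step 1. Solution of $\CA v=\CN v$.} We look for
\[
v=W+\CR_0f=tW+\CR f,\qquad t=1-I(\CR f).
\]
The equation becomes
\begin{equation}\label{fix}
f=(\CN W-\CA W)+\big(\CN\CR_0f+I(\CR f)\CA W\big).
\end{equation}
We have $\CN_1v=2\a w\phi-2\a(1+2\a)\CK(w\phi)$ and $\CK(w-w^2)=\f w{1+\a}-\f{w^2}{2+\a}$. By \eqref{W} and Lemmas \ref{u} and \ref{h}, the first bracket in \eqref{fix} is $-\a w^2+O(\rho)$ in $C_\la$. The second bracket is a linear map of $f$ with norm $O(|\a|+\gamma^2+L\ka^{-1})=o(1)$. This norm times $|\a|$ is $O(\rho)$. So \eqref{fix} has a unique solution, it is holomorphic in the parameters, and
\begin{equation}\label{f}
\|f+\a w^2\|_\la\lesssim\rho.
\end{equation}
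Any solution $\tilde v\in C_\la$ of $\CA\tilde v=\CN\tilde v$ differs from $\tilde v(0)W/W(0)$ by some $\CR\tilde f$. Hence $\tilde v=I(\tilde v)W+\CR_0\tilde f$, and uniqueness in \eqref{fix} gives $\tilde v=I(\tilde v)v$.

By \eqref{red}, $\CM=-\Gamma e^{-(1+\a)Y}$, where
\begin{equation}\label{Gam}
\Gamma:=-\CM(0)=-i\d^3\big(v'(0)-(1+\a)v(0)\big)+G_1(0)+G_2(0).
\end{equation}

\emph{Step 2. Zeros and eigenvalues.} Let $\a$ and $b$ be real. Equations \eqref{V}--\eqref{M} form a linear differential system of order six whose coefficients are polynomials in $w$, so all its solutions are entire. At $w=0$ there is a solution proportional to $e^{-\varrho Y}$ if $\varrho=\pm\a$ or
\[
\big(1-c+i\d^3(\varrho^2-\a^2)\big)\big(1-c+\tfrac i\a(\varrho^2-\a^2)\big)=\big(b+\tfrac{ig}\a\varrho\big)^2.
\]
Rescaling $\varrho$ by $\a^{1/2}$ and by $\d^{-3/2}$ shows that the four roots are $\pm(1+o(1))\sqrt{i\a}$ and $\pm(1+o(1))\sqrt{i\d^{-3}}$. Three of the six exponentials decay on both $\R_+$ and $\CC$, and the other three grow on both. The Frobenius expansions at $w=0$ attached to the first three span a three-dimensional space of solutions. By exponential dichotomy, this is the space of solutions bounded on $\CC$, and also the space of solutions in $H^4(\R_+)^2$. Since $\pa_Y+\a$ annihilates $e^{-\a Y}$, its elements have $u$, $h$ and all their derivatives in $C_\la$.

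If $\Gamma=0$, Step 1 gives a nonzero solution that is bounded on $\CC$ and satisfies the boundary conditions. It is therefore an eigenfunction. Conversely, for an eigenfunction $\CM$ is bounded on $\CC$ and $(\pa_Y-\a)\CM=0$, so $\CM=0$. By Step 1 and Lemma \ref{h}, the eigenfunction is a nonzero multiple of the solution constructed there, and so $\Gamma=0$.

\emph{Step 3. Expansion of $\Gamma$.} Let $\Lambda=I(\CR w^2)=O(L)$. By \eqref{f}, $t=1+\a\Lambda+O(L\rho)$. By Lemma \ref{R}, $|\d^3(\CR f)'(0)|\lesssim\ka^{-1}\|f\|_\la=o(\rho)$. Using \eqref{W} and $|\d|^3\ka=r\ka^{-1}$, we see that the first term in \eqref{Gam} is $\d T(z)(1+\a\Lambda)+o(\rho)$. Integration by parts gives $1=I(v)=(2+2\a)(1+2\a)I(\phi)$, so
\[
G_1(0)=-2\a I(\phi)=-\a+3\a^2+O(|\a|^3).
\]
By Lemma \ref{u}, $[u]=o(1)$ and $\int e^{-kY}u=1+o(1)+O(\la^{-1}\|f\|_\la)$. Since $|b|^2\|f\|_\la=o(\rho)$, \eqref{G20} gives $G_2(0)=b^2\sqrt{i\a}+o(\rho)$. Altogether,
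\begin{equation}\label{G0}
\Gamma=\d T(z)(1+\a\Lambda)-\a+3\a^2+b^2\sqrt{i\a}+o(\rho).
\end{equation}
This implies \eqref{G1}, because $|\d T\Lambda|\lesssim rL\to0$.

Finally let $|z|\ge1$ and $|c-\a|\le\sigma_0|\a|/4$. Then $r\sim|c|\sim|\a|$, and $|U_s-c|\sim m$ on $\CC$. The function
\[
v_*=\f{w^2}{U_s-c}+\f W{cW(0)}
\]
vanishes at $0$ and satisfies $\|\CA v_*-w^2\|_\la\lesssim|\d|^3r^{-3}+r^{-1}\ka^{-2}\lesssim(r\ka)^{-1}$. By Lemma \ref{R},
\[
\Lambda=\int_0^\infty\f{w^3\,dY}{U_s-c}+O\Big(|\a|+\f L{r\ka}\Big).
\]
The integral equals $\int_0^1\f{(1-U)^2}{U-c}\,dU$ along a path passing below $c$, that is,
\[
(1-c)^2\big(\log(1-c)-\log c+i\pi\big)-\tfrac32+c=i\pi-\tfrac32-\log c+O(rL).
\]
By \eqref{Tinf}, $\d T(z)=c+O(\ka^{-1})$. So \eqref{G0} yields \eqref{G2}. \qed

\section{The unstable band}\label{sec4}

We introduce the rescaled parameters
\[
A=\a\vep^{-1/8},\qquad\mu=\vep^{7/32}h_\infty,\qquad p(A,\mu)=A^{4/3}-e^{i\pi/4}\mu^2A^{5/6}.
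\]
Then $\d=A^{-1/3}\vep^{1/8}$ and $b=\mu\vep^{1/32}$, and \eqref{G1} becomes
\begin{equation}\label{lim}
\Gamma/\d=T(z)-p(A,\mu)+o\big(1+|A|^{4/3}+|\mu|^2|A|^{5/6}\big).
\end{equation}
In particular, as $\vep\to0$, $\Gamma/\d\to T-p$ with all derivatives, locally uniformly for $z\in\CZ$, $A\ne0$ with $|\arg A|<\sigma_0$, and $\mu\in\mathbb C$. The next lemma treats large $A$.

\begin{lemma}\label{up}
Let $\a>0$ and $b\in\R$, and suppose that $\tau:=\a+A^{-1}+b^2\a^{-1/2}$ is sufficiently small. Then $\Gamma$ has exactly one zero $c(\a)$ in the disk $|c-\a|\le\sigma_0\a/4$. It is analytic in $\a$, we have $\im c'(\a)<0$, and as $\tau\to0$
\begin{equation}\label{imc}
\im c(\a)=\f{\nu^{1/2}}{\sqrt2\,\a}-\pi\a^2-\f{b^2\a^{1/2}}{\sqrt2}+o(\rho),\qquad\rho\sim\f{\nu^{1/2}}\a+\a^2+b^2\a^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
We allow $|\arg\a|<\sigma_0/4$, with $\tau$ defined through $|\a|$. Then the disk lies in \eqref{dom}, and on it $\eta\to0$ and $|z|\to\infty$ as $\tau\to0$. By \eqref{G1} and \eqref{Tinf}, $\Gamma=c-\a+o(|\a|)$. Rouch\'e's theorem gives a unique zero. It is simple, hence holomorphic in $\a$, and $c/\a\to1$. By \eqref{G2} and \eqref{Tinf}, $c-\a=O(L\rho)$. Substituting this back into \eqref{G2}, we find
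\[
c=\a+\a^2\big(\log\a-\tfrac32\big)-i\pi\a^2+e^{i\pi/4}\big(\nu^{1/2}\a^{-1}-b^2\a^{1/2}\big)+o(\rho).
\]
This gives \eqref{imc}. The remainder is holomorphic in $\a$, so by Cauchy's estimate its derivative at real $\a$ is $o(\rho/\a)$. Each of the three explicit terms in \eqref{imc} is nonincreasing in $\a$, and the sum of their derivatives is at most $-\sigma\rho/\a$. Hence $\im c'<0$.
\end{proof}

Let $\CS=\{z:\im z\ge0,\ \im T(z)\le0\}$. The two regimes above contain all eigenvalues with $\im c\ge0$, in the following sense.

\begin{lemma}\label{alt}
Every sequence as in Proposition \ref{loc} has a subsequence of one of the following types:
\begin{enumerate}
\item[(I)] $(z,A,\mu)\to(z_*,A_*,\mu_*)\in\CS\times(0,\infty)\times\R$, and $T(z_*)=p(A_*,\mu_*)$;
\item[(II)] $\tau\to0$, $c/\a\to1$ and $\mu\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Propositions \ref{loc} and \ref{disp}, $\eta\to0$ and $\Gamma=0$. For real parameters,
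\begin{equation}\label{pinv}
A^{4/3}=\re p-\im p,\qquad\mu^2A^{5/6}=-\sqrt2\im p.
\end{equation}
So \eqref{lim} gives $T(z)=p+o(1+|p|)$. Recall from \eqref{Tinf} that $T(z)-z$ is bounded.

If $p$ is bounded along a subsequence, we may assume $z\to z_*\in\CS$ and $p\to T(z_*)$. By Lemma \ref{count}, $\re T(z_*)>0$. Then \eqref{pinv} gives (I).

If $|p|\to\infty$, then $z/p\to1$. Since $\im z\ge0$ and $-3\pi/4<\arg p\le0$, we must have $\arg p\to0$. By \eqref{pinv}, $A\to\infty$ and $b^2\a^{-1/2}=\mu^2A^{-1/2}\to0$. Hence $\tau\to0$ and $c/\a\to1$. Finally, \eqref{imc} and $\im c\ge0$ give $b^2\a^{3/2}\le2\nu^{1/2}$, that is, $\mu^2\le2A^{-3/2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to prove the assertions for all but finitely many terms of an arbitrary sequence with $\vep\to0$ and $\mu\to0$. Fix a large absolute constant $A_1$.

\emph{The upper branch.} Lemma \ref{up} applies on $A_1\vep^{1/8}\le\a\le1/A_1$, and there $\im c'(\a)<0$. In \eqref{imc}, the first term dominates at the left end point and the second at the right one. So $\im c(\a)$ has exactly one zero $\a_+$ in this interval. At that point $\a_+^3+b^2\a_+^{3/2}\sim\nu^{1/2}$, which forces $\a_+\to0$ and $\a_+\vep^{-1/8}\to\infty$. Now \eqref{imc} gives \eqref{rate} and the second formula in \eqref{branches}. It also gives $\a\im c\lesssim\vep^{1/4}$ on the interval.

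\emph{The lower branch.} By Lemma \ref{count}, for $A\ge A_c$ the equation $T(z)=A^{4/3}$ has a unique root $\zeta(A)$ with $\im\zeta\ge0$. This root is simple, and $\im\zeta>0$ for $A>A_c$. By Lemma \ref{lemT},
\[
\im\zeta'(A_c)=\tfrac43A_c^{1/3}\im\f1{T'(z_c)}>0.
\]
So $\zeta$ extends analytically to an interval $[A_2,A_1]$ with $A_2<A_c$, with values in $\CZ$ and with $\im\zeta<0$ on $[A_2,A_c)$. By \eqref{lim} and Rouch\'e's theorem, $\Gamma$ has a unique zero $z$ near $\zeta(A)$. It is analytic in $A$ and converges to $\zeta$ in $C^1([A_2,A_1])$. Its imaginary part therefore vanishes exactly once, with positive derivative, at a point that tends to $A_c$. This point defines $\a_-$. On this interval $\a\im c=\vep^{1/4}A^{2/3}\im z\lesssim\vep^{1/4}$. Since $\zeta(A)-A^{4/3}$ is bounded, the zero at $A=A_1$ lies in the disk of Lemma \ref{up}. Hence the two pieces form one analytic branch $c(\a)$.

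\emph{There are no other eigenvalues.} Suppose that for infinitely many terms there is an eigenvalue with $\im c\ge0$ which is not on this branch, and apply Lemma \ref{alt}. In case (II) the eigenvalue lies in the disk of Lemma \ref{up}. In case (I) we have $\mu_*=0$, so $A_*\ge A_c$ and $z_*=\zeta(A_*)$ by Lemma \ref{count}. The eigenvalue is then the zero near $\zeta(A)$ if $A\le A_1$, and it lies in the disk of Lemma \ref{up} if $A\ge A_1$. In every case it is on the branch, a contradiction. The statement on eigenspaces is part of Proposition \ref{disp}.
\end{proof}

\section{The case of a strong tangential field}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{pinv} and Lemma \ref{count}, for $z\in\CS$ the equation $T(z)=p(A,\mu)$ with $A>0$ and $\mu\in\R$ is equivalent to $A=\mathsf A(z)$ and $|\mu|=\mathsf M(z)$, where
\[
\mathsf A=(\re T-\im T)^{3/4},\qquad\mathsf M=(\sqrt2\,|\im T|)^{1/2}(\re T-\im T)^{-5/16}.
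\]
Extend $\mathsf M$ by zero to the closed upper half-plane. The extension is continuous, and it tends to zero at infinity by \eqref{Tinf}. Since $T$ is an open map, $\mathsf M$ has no positive local maximum in $\im z>0$. So its maximum is attained on $[z_c,\infty)$ and equals $\mu_c$. We may assume that $\mu_0<\mu_c$ in Theorem \ref{thm1}.

By Lemma \ref{alt}, there are $\vep_0,b_0>0$ such that no eigenvalue has $\im c\ge0$ when $\vep<\vep_0$, $|b|\le b_0$ and $|\mu|\ge\mu_c+1$. By Theorem \ref{thm1}, there is an unstable eigenvalue when $|\mu|\le\mu_0$. We consider the remaining range $\mu_0\le\mu\le\mu_c+1$, in which $b=O(\vep^{1/32})$. Negative $\mu$ are treated in the same way.

The set $K=\{\im z\ge0,\ \mathsf M(z)\ge\mu_0/2\}$ is compact. By \eqref{pinv}, $p$ is a diffeomorphism of $(0,\infty)^2$ onto an open subset of $\mathbb C$. We apply the inverse function theorem, using the $C^1$ convergence in \eqref{lim}. For small $\vep$ and each $z\in K$, the equation $\Gamma=0$ has a unique real solution $(A_\vep(z),\mu_\vep(z))$ within a fixed small distance of $(\mathsf A(z),\mathsf M(z))$. This solution is continuous in $z$ and converges uniformly to $(\mathsf A,\mathsf M)$. By Lemma \ref{alt}, for small $\vep$ every eigenvalue with $\im c\ge0$ and $\mu_0\le\mu\le\mu_c+1$ arises in this way. Thus the values of $\mu$ in this range that admit an unstable eigenvalue form the set
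\[
E_\vep=\{\mu_\vep(z):z\in K,\ \im z>0\}\cap[\mu_0,\infty),
\]
and $\mu_+:=\sup E_\vep\to\mu_c$.

Let $\mu_\vep(z)\in E_\vep$ with $\im z>0$, and move $z$ vertically upwards. It stays in $K$ until $\mathsf M$ first equals $\mu_0/2$, and at that point $\mu_\vep<\mu_0$. By continuity, $[\mu_0,\mu_\vep(z)]\subset E_\vep$. Moreover, by Rouch\'e's theorem a zero of $\Gamma$ with $\im c>0$ persists under small changes of $\mu$. Hence $E_\vep=[\mu_0,\mu_+)$, and we take $h_+=\mu_+\vep^{-7/32}$.
\end{proof}

\section{Appendices}

\subsection{Properties of the Airy function}\label{airy}
Let $A_0(x)=\int_{e^{i\pi/6}x}^\infty Ai$. We use the following result of Romanov \cite{Ro}, in the form given in \cite[Lemmas 8.1 and 8.2]{CLWZ}: for $\im x\le0$, $A_0(x)\ne0$ and $|A_0'/A_0|\lesssim1+|x|^{1/2}\lesssim-\re(A_0'/A_0)$. Since $F_1(z)=e^{-i\pi/6}A_0(-z)$, this says that $\ell=F/F_1$ is holomorphic for $\im z\ge0$ and
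\begin{equation}\label{Rom}
|\ell(z)|\lesssim(1+|z|)^{1/2}\lesssim\re\ell(z)\qquad(\im z\ge0).
\end{equation}
Integrating $\ell$ along horizontal lines gives, for $\im z\ge0$ and $t\ge0$,
\begin{equation}\label{dec1}
\Big|\f{F_1(z-t)}{F_1(z)}\Big|\le e^{-\sigma(1+|z|+t)^{1/2}t},\qquad\Big|\f{F(z-t)}{F_1(z)}\Big|\lesssim(1+|z|)^{1/2}e^{-\sigma(1+|z|)^{1/2}t}.
\end{equation}

Next, for $j=0,1,2$ and $\xi\to\infty$ with $|\arg\xi|\le11\pi/12$, the $j$-fold integral of $Ai$ from $\xi$ to $+\infty$ equals $(2\sqrt\pi)^{-1}\xi^{-(1+2j)/4}e^{-\f23\xi^{3/2}}(1+O(|\xi|^{-3/2}))$; see \cite{DR}. Together with \eqref{Rom}, this shows that for small $\sigma_0$ the functions $F$ and $F_1$ have no zeros in $\overline\CZ$, and $|\ell|\sim(1+|z|)^{1/2}$ there. As $F''=-izF$, the function $F_2=zF_1-iF'$ is the primitive of $F_1$ that vanishes at $-\infty$. Hence
\begin{equation}\label{Tinf}
T(z)=z-\f{F_2(z)}{F_1(z)}=z-e^{i\pi/4}z^{-1/2}\big(1+O(|z|^{-3/2})\big)\qquad(z\to\infty\text{ in }\CZ),
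\end{equation}
where $-\pi/6<\arg z<7\pi/6$. In the setting of Section \ref{sec3}, $F(z-Y/\d)=Ai(\xi)$ with $\xi=-e^{i\pi/6}z+s/\d$. When $|z|+s/|\d|$ is large, it is comparable to $|\xi|$, and $\re(\xi^{1/2}/\d)\gtrsim|\xi|^{1/2}/|\d|$. The same asymptotics therefore give
\begin{equation}\label{dec2}
\Big|\f{F(z-Y/\d)}{\d F_1(z)}\Big|\lesssim\ka e^{-\sigma\ka s}\qquad(Y\in\CC).
\end{equation}

\subsection{The function $T$}
The next fact is familiar from tables of the Tietjens function \cite{DR,Lin}. We include a proof, which uses finitely many terms of an explicit recurrence.

\begin{lemma}\label{lemT}
There is $z_c>1$ such that $\im T>0$ on $(-\infty,z_c)$, $\im T<0$ on $(z_c,\infty)$, and $\im T'(z_c)<0$. Moreover, $\re T>0$ on $[z_c,\infty)$.
\end{lemma}
\begin{proof}
For real $z$ put
\[
R=|F|^2,\quad S=|F_1|^2,\quad j=\im(F\overline{F'}),\quad a=\im(F_1\overline F),\quad q=\re(F'\overline{F_1}).
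\]
Then $ST=a'+iq$, and $F''=-izF$ gives
\begin{equation}\label{sys}
R''=2|F'|^2,\quad R'''=4zj,\quad j'=zR,\quad S''=2R+2q,\quad a''=j+\tfrac12zS',\quad q'=\tfrac12R'-za.
\end{equation}
All these functions decay rapidly at $-\infty$. Hence $R'>0$, and $S'>0$ by \eqref{Rom}.

\emph{Step 1: $q>0$ for $z<0$.} On this half-line $j<0$ and $a''<0$. So $a<0$ and $\im\ell=-a/S>0$. Let $\zeta(t)$ solve $\dot\zeta=-\overline{\ell(\zeta)}/|\ell(\zeta)|$ with $\zeta(0)=z$. This vector field has negative real part, points upwards on the negative axis, and is tangent to the ray $\arg\zeta=5\pi/6$. Thus $5\pi/6<\arg\zeta(t)<\pi$ for all $t>0$, and $\zeta(t)\to\infty$. Since $\f d{dt}\log F_1(\zeta)=-|\ell|$, the ratio $F_1(\zeta(t))/F_1(z)$ decreases from $1$ to $0$. From $(iF')'=zF$ we get
\[
T(z)=\int_0^\infty\zeta(t)\,d\Big(-\f{F_1(\zeta(t))}{F_1(z)}\Big).
\]
So $T(z)$ is an average of points in the open upper half-plane, and $q(z)>0$.

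\emph{Step 2: the Taylor series.} Let $c_1=Ai(0)=0.35502805\ldots$ and $c_2=-Ai'(0)=0.25881940\ldots$. Then $F(0)=c_1$, $F'(0)=e^{i\pi/6}c_2$ and $F_1(0)=e^{-i\pi/6}/3$. By \eqref{sys}, the Taylor coefficients of $R$ and $q$ at $0$ satisfy
\begin{gather*}
(R_0,\dots,R_5)=\big(c_1^2,\ \sqrt3c_1c_2,\ c_2^2,\ 0,\ -\tfrac{c_1c_2}{12},\ 0\big),\\
(q_0,\dots,q_5)=\big(\tfrac{c_2}6,\ \tfrac{\sqrt3c_1c_2}2,\ \tfrac{c_2^2}2+\tfrac{c_1}{12},\ \tfrac{\sqrt3c_2}{18},\ \tfrac{c_1c_2}{48},\ -\tfrac{\sqrt3c_1}{180}\big),\\
R_{k+6}=\f{4R_k}{(k+2)(k+4)(k+5)(k+6)},\qquad
q_{k+6}=-\f{q_k+\f{5k+9}{(k+2)(k+5)}R_k}{(k+1)(k+3)(k+4)(k+6)}.
\end{gather*}
Set $z=5.5\,t$, $Q_k=5.5^kq_k$ and $P_k=5.5^k\f{5k+9}{(k+2)(k+5)}R_k$. Then $q=\sum Q_kt^k$ and
\begin{gather*}
P_{k+6}=\tau_kP_k,\qquad Q_{k+6}=-\la_k\tau_k(Q_k+P_k),\\
\tau_k=\f{4\cdot5.5^6\,(5k+39)}{(5k+9)(k+4)(k+6)(k+8)(k+11)},\qquad
\la_k=\f14\cdot\f{k+9/5}{k+1}\cdot\f{k+8}{k+39/5}\cdot\f{k+11}{k+3}.
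\end{gather*}
The recurrence gives the following values of $Q_{k+i}$, with errors less than $0.01$:
\[
\begin{array}{c|rrrrrr}
k&i=0&1&2&3&4&5\\\hline
0&0.04&0.44&1.91&4.14&1.75&-17.19\\
6&-60.20&-110.57&-126.22&-75.86&19.88&100.15\\
12&126.05&115.90&105.35&89.73&33.69&-64.71\\
18&-149.25&-159.99&-98.08&-21.62&16.05&10.30\\
24&-8.24&-14.11&-6.58&1.68&2.93&-0.58
\end{array}
\]
To the same accuracy, $Q_{30}=-3.35$ and $(P_{25},P_{26},P_{28},P_{30})=(88.51,\ 44.24,\ -11.60,\ 11.14)$.

\emph{Step 3: $\sum_{k\ge7}Q_kt^k\le0$ for $t>0$.} For $10\le k\le16$ we use $t^k\le\f{18-k}{10}t^8+\f{k-8}{10}t^{18}$. The sum of these seven terms is at most $296(t^8+t^{18})$. The terms $k=7,8,9$ add up to at most $-(126+2\sqrt{110\cdot75})t^8\le-307t^8$. The terms $k=17,18,19$ add up to at most $-(149+2\sqrt{64\cdot159})t^{18}\le-350t^{18}$. The terms $20\le k\le24$ have negative sum, because $16.1t^2+10.4t^3\le21.3t^2+5.2t^4\le98+8.2t^4$.

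For $k\ge25$ we have $\f14\le\la_k\le0.34$ and $\tau_k<1$. Modulo $6$, $P_k$ is positive for $k\equiv0,1,2$, negative for $k\equiv4$, and zero for $k\equiv3,5$. When $P_k\ne0$, the ratio $x_k=-Q_k/P_k$ satisfies $x_{k+6}=\la_k(1-x_k)$. By the listed values and induction, $\f17\le x_k\le\f13$ for $k\ge25$. In particular, $|Q_k|\le161$ for all $k$, and $Q_k<0$ for $k=25,31,\dots$.

Define $(n_{26},\dots,n_{30})=(6.3,\,1.7,\,3.9,\,0.6,\,1.58)$ and $n_{k+6}=\tau_kn_k$. For $k\ge26$ we then have $Q_k\le-n_k$ if $k\equiv0,2$, and $|Q_k|\le n_k$ if $k\equiv3,4,5$. It remains to show that
\[
n_{k+1}t+n_{k+2}t^2+n_{k+3}t^3\le n_k+n_{k+4}t^4\qquad(t>0,\ k=26,32,\dots).
\]
For $k=26$, put $t=\sqrt2\,y$ and use $y^i\le1-\f i4+\f i4y^4$. The left side is at most $6.2+5.8y^4$, while the right side is $6.3+6.32y^4$. The sequence $\tau_k$ is log-convex, so $\tau_{k+i}\le\tau_k\vartheta^i$ for $0\le i\le4$, where $\vartheta^4=\tau_{k+4}/\tau_k$. Hence the inequality for $k$ at the point $\vartheta t$ implies the inequality for $k+6$ at the point $t$.

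\emph{Step 4: the zero.} The coefficients of $\sum_{k\le6}Q_kt^k$ change sign once, and this polynomial is negative at $t=\f12$. By Step 3, $q<0$ for $t\ge\f12$. For $0<t\le\f12$,
\[
t^5\f d{dt}(t^{-4}q)=\sum_k(k-4)Q_kt^k\le t^7\Big(3Q_7+161\sum_{k\ge10}(k-4)2^{7-k}\Big)\le t^7(-331+282)<0.
\]
At $t=\f14$ we have $q\ge0.3-161\sum_{k\ge5}4^{-k}>0$. Also $q(0)>0$. So $q$ has exactly one real zero $z_c$, and $z_c>11/8$ and $q'(z_c)<0$.

\emph{Step 5: the real part.} We must show that $a'>0$ on $[z_c,\infty)$. Since $q'(z_c)<0<R'(z_c)$, we have $a(z_c)>0$. On the other hand $a(0)=-c_1/6$ and $a'(0)=-\sqrt3c_2/6$ are negative. On $[0,z_c]$ the function $a'$ is convex, because $a'''=2zR+zq+\f12S'>0$. Hence $a'(z_c)>0$. For $z\ge1$ we have $j\ge\f12c_1(c_1z^2-c_2)>0$, so $a''>0$. This completes the proof.
\end{proof}

\begin{lemma}\label{count}
Let $p\in\R$. In the closed upper half-plane, the equation $T(z)=p$ has no root if $p<T(z_c)$, only the simple root $z_c$ if $p=T(z_c)$, and exactly one root, which is simple and not real, if $p>T(z_c)$. Moreover, $\re T>0$ on $\CS$.
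\end{lemma}
\begin{proof}
For $p\in\mathbb C\setminus T(\R)$, let $N(p)$ be the number of roots with $\im z>0$. By \eqref{Tinf} and the argument principle, $2\pi N(p)$ equals $\pi$ plus the increment of $\arg(T-p)$ along $\R$. For real $p$, Lemma \ref{lemT} shows that this increment is $-\pi$ if $p<T(z_c)$ and $\pi$ if $p>T(z_c)$. A root with $\im z>0$ for $p=T(z_c)$ would persist for slightly smaller $p$, so there is none. Finally, the quadrant $\{\re p\le0,\ \im p\le0\}$ is connected and does not meet $T(\R)$. Hence $N=N(0)=0$ on it, which is the last assertion.
\end{proof}

\end{document}
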